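# A short proof of periodicity for linear families of numerical semigroups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kerstetter and O'Neill described the Betti elements and minimal presentations of $P_n=\langle w_1n+r_1,\dots,w_kn+r_k\rangle$ for large $n$. When $w_1=1$, they deduced that the Frobenius number, genus and type are quasipolynomial. We give a short, self-contained proof with the same period, a threshold no larger than theirs, and no restriction on $w_1$. Every $P_n$ is a projection of one semigroup $Q\subset\mathbb Z^2$. The projection glues $Q$ to itself along an ideal, and increasing $n$ by one period only translates that ideal. The periodicity of all higher Betti numbers follows in a few more lines.

## 1. The theorem

Let $\mathbb N=\{0,1,2,\dots\}$. Fix integers $w_i\ge1$ and $r_i\ge0$ with $r_1/w_1\le\dots\le r_k/w_k$. Every increasing linear family has this form after shifting $n$ and reordering. Put
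$$a_i=a_i(n)=w_in+r_i,\qquad P_n=\langle a_1,\dots,a_k\rangle,$$
$$W=\max w_i,\qquad R=\max r_i,\qquad p=w_1r_k-w_kr_1,\qquad N=\frac{p^2W}{w_1w_k}.$$
If $p=0$, each $P_n$ is a rescaled copy of $\langle w_1,\dots,w_k\rangle$ and there is nothing to prove. We assume $p>0$. Let
$$\gamma=\gcd(a_1,\dots,a_k),\qquad D=\gcd_{i,j}(w_ir_j-w_jr_i),\qquad d=D/\gamma .$$
Since $w_ia_j-w_ja_i=w_ir_j-w_jr_i$, we have $\gamma\mid D\mid p$. Hence $\gamma$ and $d$ depend only on $n \bmod p$.

A *factorization* of $b\in P_n$ is a vector $z\in\mathbb N^k$ with $\sum z_ia_i=b$. Its (weighted) *length* is $|z|=\sum z_iw_i$. The graph $\nabla_b$ has the factorizations of $b$ as vertices, two being adjacent if they use a common generator. We call $b$ a *Betti element* if $\nabla_b$ is disconnected.

A *relation* is a pair of factorizations of the same element. A *presentation* is a set of relations that generates all relations as a congruence on $\mathbb N^k$. For a relation with $\ell=|z|-|z'|\ge0$, define
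$$\Phi_n(z,z')=(z+\ell w_ke_1,\ z'+\ell w_1e_k),$$
where the $e_i$ are the unit vectors. Define $\Phi_n$ symmetrically when $|z|<|z'|$.

The *Frobenius number* is $\max(\gamma\mathbb Z\setminus P_n)$, and the *genus* is $\#(\gamma\mathbb N\setminus P_n)$. The *type* is the number of *pseudo-Frobenius numbers*: integers $f\notin P_n$ with $f+a_i\in P_n$ for all $i$.

**Theorem.** *Let $n>N$.*

1. *The lengths of any $b\in P_n$ form an arithmetic progression with difference $d$. A Betti element has at most two lengths. If it has two, $\lambda$ and $\lambda+d$, then $\nabla_b$ has exactly two components. One consists of all factorizations of length $\lambda+d$, and one of these uses $a_1$. The other consists of all factorizations of length $\lambda$, and one of these uses $a_k$.*

2. *The map $\Phi_n$ sends every minimal presentation of $P_n$ to a minimal presentation of $P_{n+p}$. A bijection $\operatorname{Betti}(P_n)\to\operatorname{Betti}(P_{n+p})$ is given by*
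$$b\mapsto\begin{cases}b+\lambda p&\text{if $b$ has the single length }\lambda,\\ b+\lambda p+dw_1\,a_k(n+p)&\text{if $b$ has lengths }\lambda,\ \lambda+d.\end{cases}$$
*On each residue class modulo $p$, the Betti elements are given by a fixed finite list of linear and quadratic polynomials in $n$.*

3. *Over any field $K$, the semigroup rings $K[P_n]$ and $K[P_{n+p}]$ have the same Betti numbers over $K[X_1,\dots,X_k]$. The semigroups $P_n$ and $P_{n+p}$ have the same type.*

4. *On each residue class modulo $p$, throughout the range $n>N$, the Frobenius number and genus are quadratic polynomials in $n$. Their leading coefficients are $dw_1w_k/p$ and $dw_1w_k/(2\gamma p)$, respectively.*

### Previous results

Kerstetter and O'Neill [KO] proved (1) and (2) for $n>w_1^2WR^2$ (Theorems 4.3 and 5.8, Corollaries 4.6 and 5.9). They treated the Frobenius number, genus and type when $w_1=1$, $r_1=0$ and $n>WR^2$. Some of their formulas need small corrections, listed in Section 6.

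Their proof extends work on *shifted* families, where all $w_i=1$ and $r_1=0$, by Conaway et al. [C+] and O'Neill and Pelayo [OP]. For shifted families, the periodicity of all Betti numbers is the Herzog–Srinivasan conjecture, proved by Vu [V].

Roune and Woods [RW] proved that the Frobenius number of a linear family is eventually quasipolynomial. Shen [S] proved this for the Frobenius number and genus of polynomial families. Bogart, Goodrick and Woods [BGW] added the type and the Betti numbers, using their general theorem on parametric Presburger arithmetic. Their result gives no explicit period or threshold, and it does not give (1) or the maps in (2).

### What is new

The main contribution is the proof. Parts (1) and (2) follow from one pigeonhole argument, one inequality and one identity of sets (Sections 2 and 3). We do not need the extremal weighted lengths, weighted delta sets, monotone chains or closure properties of $\Phi_n$ on which [KO] relies. No result of the papers above is used.

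The proof also gives more.

* Since $p\le w_1R$, we have $N\le w_1WR^2/w_k\le w_1^2WR^2$. In [KO, Example 5.3], the threshold drops from $2916$ to $27$.
* Parts (3) and (4) hold for every $w_1$.
* Periodicity of the higher Betti numbers of general linear families appears to be new. For shifted families we obtain Vu's theorem for $n>r_k^2$, whereas the threshold stated in [V] exceeds $r_k^2(r_k-r_2)$.

Several ingredients have precedents. Sorting factorizations by length underlies [V], [C+] and [KO]. Lemma 1 is the classical zero-sum argument, used similarly in [KO] and [GS]. Section 4 is a mapping cone argument, as used for arithmetic sequences in [GSS], and is an algebraic counterpart of Vu's "double cones".

## 2. The plane semigroup

Let $g_i=(w_i,r_i)$. Let $Q$ be the monoid and $G$ the group generated by the $g_i$. For $q\in Q$, define factorizations and the graph $\nabla_q$ using the $g_i$, and put
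$$\operatorname{supp}q=\{i: q-g_i\in Q\}.$$
This set records the generators that occur in some factorization of $q$.

For $q\in\mathbb Z^2$, define rational coordinates by $q=x(q)g_1+y(q)g_k$. The ordering of the slopes $r_i/w_i$ gives $x,y\ge0$ on $Q$. Write $|q|=w_1x(q)+w_ky(q)$ for the first entry of $q$. It is the length of every factorization of $q$. Finally, put
$$\Lambda=\mathbb Zg_1+\mathbb Zg_k,\qquad Q_1=Q+\mathbb Zg_1,\qquad Q_k=Q+\mathbb Zg_k .$$
The lattice $\Lambda$ has index $p$ in $\mathbb Z^2$.

**Lemma 1.** *Every element of $Q$ has the form $u+sg_1+tg_k$, where $s,t\in\mathbb N$ and $u$ is a sum of fewer than $p$ generators.*

*Proof.* In a sum of at least $p$ generators, two partial sums (counting the empty one) agree modulo $\Lambda$. So some nonempty subsum lies in $\Lambda$. It has $x,y\ge0$, so it lies in $\mathbb Ng_1+\mathbb Ng_k$. Set it aside and repeat. ∎

Call $q\in G$ **$1$-far** if $w_1x(q)>pW$, and **$k$-far** if $w_ky(q)>pW$.

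**Lemma 2.** *Let $q\in G$ be $1$-far.*

* *(a) Each of $q,\ q-g_1,\dots,q-g_k$ lies in $Q$ if and only if it lies in $Q_1$.*
* *(b) If $q\in Q$, then $1\in\operatorname{supp}q$ and $\nabla_q$ is connected.*
* *(c) $q\in Q_k$.*

*The same holds with $1$ and $k$ exchanged.*

*Proof.* Suppose $q-g_i\in Q_1$. By Lemma 1, $q=g_i+u+sg_1+tg_k$, where $s\in\mathbb Z$, $t\in\mathbb N$, and $g_i+u$ is a sum of at most $p$ generators. Then
$$w_1x(g_i+u)\le|g_i+u|\le pW<w_1x(q),$$
so $s\ge1$. We have shown that
$$q-g_i\in Q_1\ \Longrightarrow\ q-g_i-g_1\in Q .$$
This gives (a); for $q$ itself, take $i=1$. It also shows that every factorization of $q$ shares a generator with one that uses $g_1$, which gives (b).

For (c), note that $G=Q+\Lambda$, because $-g_i\equiv(p-1)g_i \pmod\Lambda$. So $q+mg_k\in Q_1$ for some integer $m$. This point is $1$-far, so it lies in $Q$ by (a). ∎

The parameter $n>N$ now enters through the projection
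$$\pi_n:\mathbb Z^2\to\mathbb Z,\qquad \pi_n(\ell,r)=\ell n+r .$$
It sends $g_i$ to $a_i$ and $Q$ onto $P_n$. Its kernel is $\mathbb Z(1,-n)$. Since $G$ has index $D$ in $\mathbb Z^2$ and $\pi_n(G)=\gamma\mathbb Z$, the vector $(1,-n)$ has order $D/\gamma=d$ modulo $G$. So the kernel of $\pi_n$ on $G$ is generated by
$$v=v_n=d(1,-n)=\frac dp\,(a_kg_1-a_1g_k).$$
In particular,
$$v_{n+p}=v_n+dw_kg_1-dw_1g_k. \tag{2.1}$$
Both $w_1x(v)$ and $w_ky(-v)$ are at least $w_1w_kn/p$, which exceeds $pW$. Thus **$v$ is $1$-far and $-v$ is $k$-far.**

The *fibre* of $b\in P_n$ is the finite set $Q\cap\pi_n^{-1}(b)$.

**Lemma 3.** *Every fibre is a progression $q,\ q+v,\dots,q+mv$. Every point but the first is $1$-far, and every point but the last is $k$-far.*

*Proof.* Let $q$ and $q+mv$ be the extreme points of the fibre. Since $x(q)\ge0$, the point $q+jv$ is $1$-far for $j>0$. Since $y(q+mv)\ge0$, it is $k$-far for $j<m$. A point of $G$ that is both $1$-far and $k$-far lies in $Q_k$ by Lemma 2(c), and hence in $Q$ by Lemma 2(a). ∎

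So $P_n$ is obtained from $Q$ by identifying $q$ with $q+v$ for all $q$ in
$$E_n=Q\cap(Q-v_n).$$
Clearly $E_n+Q\subseteq E_n$. The next lemma is the source of all the periodicity.

**Lemma 4.** *We have $E_n=Q_k\cap(Q_1-v_n)$, and hence*
$$E_{n+p}=E_n+dw_1g_k .$$
*Moreover, for $q\in E_n$, the sets $\operatorname{supp}(q+mg_k)$ and $\operatorname{supp}(q+v+mg_1)$ do not depend on $m\in\mathbb N$.*

*Proof.* Suppose $q\in Q_k$ and $q+v\in Q_1$. Then $x(q)\ge0$ and $y(q+v)\ge0$, so $q+v$ is $1$-far and $q$ is $k$-far. Both lie in $Q$ by Lemma 2(a). The reverse inclusion is clear.

The translation formula follows from (2.1), because $Q_1$ is invariant under $\mathbb Zg_1$ and $Q_k$ under $\mathbb Zg_k$. The same invariance, together with Lemma 2(a), gives the claim about supports. ∎

## 3. Betti elements and presentations

**Proof of (1).** Let $b$ have fibre $q,\dots,q+mv$. The factorizations of $b$ are exactly those of the points $q+jv$, which have lengths $|q|+jd$. So $\nabla_b$ is divided by length into the subgraphs $\nabla_{q+jv}$. Two of these are joined by an edge exactly when the corresponding supports meet. Lemmas 3 and 2(b) leave three cases.

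* If $m=0$, then $\nabla_b=\nabla_q$.
* If $m=1$, then $\nabla_q$ and $\nabla_{q+v}$ are connected, with $k\in\operatorname{supp}q$ and $1\in\operatorname{supp}(q+v)$. So $b$ is a Betti element exactly when these supports are disjoint. The two subgraphs are then the components.
* If $m\ge2$, every subgraph is connected, every support contains $1$ or $k$, and the supports of interior points contain both. So consecutive supports meet, and $\nabla_b$ is connected. ∎

**Proof of (2).** Put
$$B=\{q\in Q:\nabla_q\text{ is disconnected}\},$$
$$B_n=\{q\in E_n:\operatorname{supp}q\cap\operatorname{supp}(q+v_n)=\emptyset\}.$$
In the three cases above, points of $B$ occur only when $m=0$, and points of $B_n$ only when $m=1$. So $\pi_n$ is a bijection from $B\sqcup B_n$ onto $\operatorname{Betti}(P_n)$.

The set $B$ does not depend on $n$. By Lemma 4, the map $q\mapsto q'=q+dw_1g_k$ is a bijection $E_n\to E_{n+p}$. By (2.1),
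$$q'+v_{n+p}=(q+v_n)+dw_kg_1 .$$
Lemma 4 says that neither support changes, so
$$B_{n+p}=B_n+dw_1g_k .$$
Since $\pi_{n+p}(q)=\pi_n(q)+p|q|$, this gives the stated bijection. Iterating, the Betti elements of $P_{n+jp}$ are $\pi_{n+jp}(q)$ for $q\in B$, and $\pi_{n+jp}(q+jdw_1g_k)$ for $q\in B_n$. These are linear and quadratic in $j$, respectively.

For presentations we use the standard criterion: a set $\rho$ of relations is a presentation if and only if every $\nabla_b$ becomes connected when the pairs in $\rho$ that factor $b$ are added as edges. Necessity holds because a nonzero translate of a relation joins factorizations that already share a generator. Sufficiency follows by induction on $b$, because adjacent factorizations of $b$ are translates by some $e_i$ of factorizations of $b-a_i$.

A minimal presentation of $P_n$ is therefore exactly a choice of:

* for each $q\in B$, relations forming a spanning tree on the set of components of $\nabla_q$;
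* for each $q\in B_n$, one relation between a factorization of $q+v_n$ and a factorization of $q$.

The map $\Phi_n$ fixes relations of the first kind. It turns a relation of the second kind into one between factorizations of $q'+v_{n+p}$ and $q'$. So the image is a choice of the same form for $P_{n+p}$. ∎

## 4. Betti numbers and type

**Proof of (3).** Let $S=K[X_1,\dots,X_k]$ and $\beta_i(M)=\dim_K\operatorname{Tor}_i^S(M,K)$. Let $K[Q]$ and $K[E_n]$ be the $S$-modules with $K$-bases $[q]$ indexed by $Q$ and $E_n$, where $X_i[q]=[q+g_i]$. Consider
$$0\to K[E_n]\xrightarrow{\ \delta\ }K[Q]\xrightarrow{\ \pi_n\ }K[P_n]\to0,\qquad \delta[q]=[q+v]-[q].$$
This sequence is exact by Lemma 3: over each $b$, the differences of consecutive points of the fibre form a basis of the kernel.

By Lemma 2(b), the formulas $\varphi[q]=[q+v-g_1]$ and $\psi[q]=[q-g_k]$ define $S$-linear maps $K[E_n]\to K[Q]$. They satisfy
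$$\delta=X_1\varphi-X_k\psi .$$
The variables annihilate $\operatorname{Tor}^S(-,K)$, so $\delta$ induces zero on Tor. The long exact sequence gives
$$\beta_i(K[P_n])=\beta_i(K[Q])+\beta_{i-1}(K[E_n]).$$
By Lemma 4, $K[E_{n+p}]\cong K[E_n]$. So every Betti number has period $p$.

The type equals $\beta_{k-1}(K[P_n])$. Indeed, $X_1$ is a nonzerodivisor on $K[P_n]$, so the Koszul complex identifies this Tor with the socle of $K[P_n]/X_1K[P_n]$. That socle has basis $[f+a_1]$, where $f$ runs over the pseudo-Frobenius numbers. ∎

The exact sequence is graded by $\pi_n$, so it also tracks degrees. The degrees of $\operatorname{Tor}_i(K[P_n],K)$ are the images under $\pi_n$ of two multisets in $\mathbb Z^2$. One is fixed, and the other moves by $dw_1g_k$ in each period. For $i=k-1$ these degrees are the numbers $f+a_1+\dots+a_k$, so this describes how the pseudo-Frobenius numbers move.

## 5. Genus and Frobenius number

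The Apéry set $\operatorname{Ap}_n=\{b\in P_n:b-a_1\notin P_n\}$ consists of the least element of $P_n$ in each of its $a_1/\gamma$ residue classes modulo $a_1$. Counting in each class gives Selmer's formulas:
$$\text{Frobenius number}=\max\operatorname{Ap}_n-a_1,\qquad \text{genus}=\frac1{a_1}\sum_{b\in\operatorname{Ap}_n}b-\frac12\Big(\frac{a_1}{\gamma}-1\Big).$$

Let $T=\{q\in Q:1\notin\operatorname{supp}q\}$. An element of $P_n$ lies in $\operatorname{Ap}_n$ exactly when its whole fibre lies in $T$. No point of $T$ is $1$-far, so such a fibre is a single point, and any point of $T$ is first in its fibre. Hence
$$\pi_n:\ T\setminus E_n\to\operatorname{Ap}_n\quad\text{is a bijection.} \tag{5.1}$$

When $g_1=(1,0)$, this is the description in [KO, Theorem 6.5]. In that case $T$ consists of the shortest point $(\ell,r)\in Q$ for each $r\in\langle r_2,\dots,r_k\rangle$. By Lemma 4, that point lies in $E_n$ exactly when $r-dn\in\langle r_2,\dots,r_k\rangle$.

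**Proof of (4).** Fix $n>N$. For $j\in\mathbb N$ put
$$c=dw_1,\qquad n_j=n+jp,\qquad A_j=T\setminus E_{n_j}=T\setminus(E_n+jcg_k).$$
The set $E_n$ is a disjoint union of maximal rays $q+\mathbb Ng_k$. By Lemma 4, each ray lies in $T$ or misses $T$. Let $C$ be the set of initial points of the rays in $T$. Then
$$A_j=A_0\sqcup\{q+ig_k:\ q\in C,\ 0\le i<jc\}. \tag{5.2}$$
Since $\#A_j=a_1(n_j)/\gamma$, we have $c\cdot\#C=w_1p/\gamma$.

*Genus.* By (5.1) and (5.2), the sum of the elements of $\operatorname{Ap}_{n_j}$ is
$$\sum_{q\in A_0}\pi_{n_j}(q)+jc\sum_{q\in C}\pi_{n_j}(q)+\#C\binom{jc}{2}a_k(n_j),$$
a cubic polynomial in $j$. Dividing by $a_1(n_j)$, we find that the genus is a quadratic polynomial with rational coefficients plus $\kappa/a_1(n_j)$, for a constant $\kappa$. The genus is an integer and the values of the polynomial have bounded denominators, so letting $j\to\infty$ gives $\kappa=0$. The leading term is $cw_kp\,j^2/(2\gamma)$. In the variable $n_j$, the leading coefficient is therefore $cw_k/(2\gamma p)$.

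*Frobenius number.* By (5.2), for $j\ge1$ the number $\max\operatorname{Ap}_{n_j}$ is the maximum of a fixed finite list of polynomials in $j$. So it is eventually polynomial. This already completes the proof of the conjecture of [KO] for linear families.

To show that one polynomial works from $j=0$ onward, we need one more lemma. In the unweighted case it is closely related to the structure theorems for sumsets in [GS] and [GW].

**Lemma 5.** *If $q\in G$ and $|q+g_k|>pW$, then $q\in T$ if and only if $q+g_k\in T$.*

*Proof.* Suppose $q+g_k\in T$, and write it as in Lemma 1. Then $s=0$, and $t\ge1$ because $|u|<pW$. So $q\in Q$, and hence $q\in T$.

Now suppose that $q\in T$ but $q+g_k\notin T$. Then $h=q-g_1$ is not in $Q$, while $h+g_1$ and $h+g_k$ are. Form the directed graph on the $p$ cosets of $\Lambda$, with an edge labelled $g_i$ from $\sigma$ to $\sigma+g_i$ for every $\sigma$ and $i$. By a *path* we mean a directed path from $\Lambda$ to $h+\Lambda$ with no repeated vertex.

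The labels of a path sum to $h+sg_1+tg_k$ for some integers $s,t$. Call the path *red* if $s\ge1$ and *blue* if $t\ge1$. Since $h\notin Q$, every path has at least one colour. A factorization of $h+g_1$ gives a walk with $t=0$. Erasing its cycles leaves a path with $t\le0$, which must be red. Similarly, $h+g_k$ gives a blue path.

Choose a red path $U$ and a blue path $V$, possibly equal, whose union has as few edges as possible. We claim that at most one vertex has two outgoing edges in $U\cup V$. Otherwise, let $\sigma$ be the vertex where the paths first part, and let $\tau$ be another such vertex. It comes after $\sigma$ on both paths. Follow $U$ to $\tau$, then follow $V$, and erase cycles. The new path uses neither the edge of $V$ leaving $\sigma$ nor the edge of $U$ leaving $\tau$. Substituting it for $U$ if it is red, or for $V$ otherwise, shrinks the union. This proves the claim.

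No edge of $U\cup V$ leaves the final vertex, so $U\cup V$ has at most $p$ edges. Let $u$ be the sum of their labels. Then $x(u)\ge x(h)+1$ because $U$ is red, and $y(u)\ge y(h)+1$ because $V$ is blue. Therefore
$$|q+g_k|=|h|+w_1+w_k\le|u|\le pW,$$
a contradiction. ∎

We now finish the proof of (4). A point $q\in T$ is not $1$-far, so
$$w_k\pi_n(q)=|q|\,a_k-p\,x(q),\qquad\text{with}\quad 0\le p\,x(q)\le w_kN<a_k .$$
Hence, for every $n>N$, the map $\pi_n$ orders $T\subset\mathbb Z^2$ lexicographically.

Let $q_0$ be the largest point of $A_0$. The point $\lfloor pW/w_k\rfloor g_k$ has $x=0$ and is not $k$-far, so it lies in $A_0$. Thus $|q_0+g_k|>pW$. By Lemma 5, every $q\in G$ with $|q|\ge|q_0|$ satisfies
$$q\in A_0\iff q+jcg_k\in A_j .$$
So the largest point of $A_j$ is $q_0+jcg_k$. For every $j\ge0$, the Frobenius number of $P_{n_j}$ is therefore
$$\pi_{n_j}(q_0)+jc\,a_k(n_j)-a_1(n_j).$$
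This is a quadratic polynomial in $n_j$ with leading coefficient $cw_k/p$. ∎

## 6. Differences from the formulas in [KO]

We refer to the arXiv version. Two-generator examples show that three changes are necessary.

* Corollary 5.9 has $a_k(n)$ where (2) has $a_k(n+p)$. For $\langle n,n+1\rangle$, whose only Betti element is $n(n+1)$, only the latter is correct.
* Corollaries 6.8 and 6.9 omit the factors $d$ and $d/\gamma$ from the leading coefficients. For odd $n$, the Frobenius number of $\langle n,n+2\rangle$ is $n^2-2$. The same family shows that the length difference $d$ depends on $\gamma$.
* The explicit map in Corollary 6.13 fails for $\langle n,n+1\rangle$: it fixes $n-1$, which should go to $n$. The conclusion of that corollary, periodicity of the type, is contained in (3). I believe this defect has been noticed for shifted families by Stamate and Strazzanti.
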